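\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\vskip 2em\noindent\underline{#1}\vskip 1em}
\newcommand{\sub}[1]{\vskip 1em\noindent\underline{#1}\vskip 0.5em}

\begin{document}
\begin{center}
{\large\bf Einstein-Aether Theory With and Without Exact Solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We determine the couplings for which the static, spherically symmetric vacuum equations of pure-aether and Einstein-aether theory can be solved in closed form. This is possible exactly when the spin-0 speed is zero or infinite. For all other couplings the general solution cannot be written, in any radial coordinate, through quadratures, solutions of linear equations, abelian functions and solutions of first order algebraic equations. Outside an explicit countable union of curves in coupling space we list all closed-form solutions. The only asymptotically flat one with non-zero mass is the Eling--Jacobson solution, so no black hole of non-zero mass is among them.
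}

\head{Introduction}

In Einstein-aether theory \cite{JM} gravity is described by a metric and a unit timelike vector $G_i$. With signature $(+,-,-,-)$ and the conventions of \cite{BJS}, the Lagrangian is
\begin{equation}\label{action}
L=-c_0R-c_1G_{i;j}G^{i;j}-c_2(G^i{}_{;i})^2-c_3G_{i;j}G^{j;i}-c_4G^iG^jG_{k;i}G^k{}_{;j}.
\end{equation}
The choice $c_0=0$ is the pure-aether theory. We write $c_{13}=c_1+c_3$, and so on.

Eling and Jacobson \cite{EJ1} found the static spherical solution whose aether is aligned with the Killing vector; see also \cite{Chan,OMW,ZL}. Hikin \cite{H} reduced the problem with a tilted aether to a one-dimensional Lagrangian. He integrated it in four special cases, and for the pure-aether theory with $c_{123}=0$. He described the general case only qualitatively. Exact black holes with $c_{14}=0$ or $c_{123}=0$ were studied in \cite{BBM}, and the integrability of static models with matter in \cite{LCP}. For general couplings, black holes have been computed numerically \cite{EJ2,BJS,Zhang}. The authors of \cite{BJS} remark that an analytic solution does not seem feasible, but we know of no proof.

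Here we decide whether the list of solvable cases can be extended. We complete the list, and then prove that nothing more can be added to it.

Our notion of a closed form is that of Painlev\'e, Nishioka and Umemura \cite{N,U}. The plan of the proof comes from Casale's work on the first Painlev\'e equation \cite{C}; see also \cite{CW}. There an area-preserving flow is shown to be irreducible by excluding invariant foliations and invariant affine structures. The main work below is to exclude such structures for the aether equations, for all couplings with finite non-zero spin-0 speed. We also prove the final step in a form that allows any radial coordinate.

\head{Gravitation. The static spherical equations.}

Write the metric and the aether as
\begin{equation}\label{metric}
ds^2=N^2dt^2-\Big(\frac{d\rho}{N}+Wdt\Big)^2-r^2d\Omega^2,\qquad G_idx^i=Ndt .
\end{equation}
Here $N,W,r$ depend on $\rho$, a prime is $d/d\rho$, and $W$ measures the tilt of the aether. In Eddington--Finkelstein form the metric is $(N^2-W^2)dv^2-2dv\,d\rho-r^2d\Omega^2$, which also covers $N=0$. For an arbitrary radial coordinate $s$ we put $d\rho=n\,ds$. Let
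\[
b_0=c_0,\qquad b_1=c_{14}/2,\qquad b_2=c_0-c_{13},\qquad b_3=c_{123}/2 .
\]
The action reduces to $\int(E+b_0)\,n\,ds$, where (Appendix A)
\begin{equation}\label{E}
E=b_0\,r'(rN^2)'+b_1r^2N'^2-b_2\,r'(rW^2)'-b_3r^{-2}\big[(r^2W)'\big]^2 .
\end{equation}
For $s=r$ this is the Lagrangian of \cite{H}, with $(G_0,\bar G_1,\hat g)=(N,W,n^2)$ and $(\lambda_0,\lambda_1,\bar\lambda_2,\lambda_3)=(b_0,b_1,b_2,2b_3)$. Varying $n$, $N$ and $W$ gives
\begin{gather}
E=b_0,\qquad b_1(r^2N')'+b_0rr''N=0,\nonumber\\
b_3\,r\big[r^{-2}(r^2W)'\big]'+b_2r''W=0 .\label{eom}
\end{gather}
The action is invariant under $(r,N,W)\to(kr,N/k,W/k)$. Given (\ref{eom}), the equation for $r$ is therefore the conservation of the Noether charge
\begin{equation}\label{Q}
Q=(b_0-b_1)r^2NN'-b_2r^2WW'-b_3W(r^2W)' .
\end{equation}
The squared spin-0 speed \cite{BJS} is
\begin{equation}\label{speed}
s_0^2=\frac{b_0\,b_3\,(b_0-b_1)}{b_1\,b_2\,(b_2+3b_3)} .
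\end{equation}
The couplings are real. We assume throughout that (\ref{speed}) is not of the form $0/0$; otherwise the kinetic form (\ref{E}) is degenerate everywhere.

We say that a solution has a {\it closed form} if, for some radial coordinate $s$, the germs $r,N,W,n$ lie in the last field of a tower $\CC(s)=L_0\subset\dots\subset L_m$ of finitely generated differential fields of meromorphic germs. Each step must be of one of two kinds:

(i) $L_{i+1}$ has transcendence degree at most one over $L_i$;

(ii) $L_{i+1}=L_i(g)$, where $g$ takes values in a connected algebraic group and $(dg/ds)g^{-1}$ has coefficients in $L_i$.

Steps (i) include algebraic operations, integrals, exponentials and the solution of any first order algebraic differential equation. Steps (ii) include linear equations of any order and abelian functions. So elliptic, hypergeometric and Heun functions and their compositions are all allowed. Since $s$ is arbitrary, so are parametric solutions.

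\vskip 1em
\noindent{\bf Theorem 1.} {\it
(a) If $s_0^2$ is zero or infinite, every solution has a closed form. The only exception is the branch $W\equiv0$ for $b_0(b_0-b_1)=0$, on which $r(\rho)$ is an arbitrary function.

(b) If $s_0^2$ is finite and non-zero, a solution has a closed form if and only if $Q=0$, or $(rN)^2$, $(rW)^2$ and $r'/r$ are algebraic functions of $\rho$. Up to scale and choice of coordinates, the solutions with $Q\neq0$ form a two-parameter family, and at most countably many of them have a closed form.}
\vskip 1em

In case (b) define
\begin{equation}\label{ab}
\alpha=\frac{b_0}{b_1}-1\neq0,-1,\qquad \beta=1+\frac{b_2}{b_3}\neq1,-2 .
\end{equation}

\noindent{\bf Theorem 2.} {\it
Let $s_0^2$ be finite and non-zero. Suppose that none of
\begin{equation}\label{kappa}
\begin{gathered}
\kappa_1=1+\frac{8\alpha(\alpha-\beta)}{(\alpha-\beta+2)^2},\qquad
\kappa_2=1-\frac{8\alpha\beta}{(\beta-2)^2},\\
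\kappa_3=1+\frac{8\beta(\alpha-\beta)}{\beta(\alpha-\beta)+2}
\end{gathered}
\end{equation}
is the square of a rational number (infinite values are allowed). Then a solution has a closed form if and only if $Q=0$, or $W\equiv0$, or $N\equiv0$, or $r$ is constant.}

\sub{Two elementary reductions}

Suppose first that $r$ is constant. By (\ref{eom}), $N$ is linear in $\rho$ if $b_1\ne0$, and $W$ is linear if $b_3\neq0$. If $b_1$ or $b_3$ vanishes, (\ref{Q}) makes the square of the remaining function quadratic in $\rho$. These solutions have a closed form, so in the proof of Theorem 1(a) we take $r$ non-constant.

Next suppose that only one function $\Phi\not\equiv0$, either $N$ or $W$, remains, with Lagrangian
\begin{equation}\label{two}
n\big[r^2\Phi^2\,\mathsf q(r'/r,\Phi'/\Phi)+U(r)\big].
\end{equation}
Here $U$ is rational and $\mathsf q$ is a non-degenerate quadratic form. The $N$-part and the $W$-part of (\ref{E}) have this form, with discriminants $b_0(b_0-b_1)$ and $b_2(b_2+3b_3)$.

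Put $v=d\ln\Phi/d\ln r$. If $U\not\equiv0$, eliminating $n$ leaves the action $\int\Phi\sqrt{U\mathsf q(1,v)}\,dr$. Since it is homogeneous in $\Phi$, its Euler--Lagrange equation is a first order rational equation for $v(r)$. The coefficient of $dv/dr$ is proportional to the discriminant. Then $\Phi$ and $\rho$ follow by quadratures. If $U\equiv0$, then $v$ is a root of $\mathsf q(1,v)$ and $d\rho\propto r\Phi^2dr$. In both cases the solution has a closed form.

\sub{The pure-aether theory, $b_0=0$}

Now $r^2N'=C$ is constant. Eliminating $N$ gives (\ref{two}) with $\Phi=W$ and $U=-b_1C^2/r^2$. If $W\equiv0$, then $C=0$ and $r$ is arbitrary.

For $C\neq0$ the solution is explicit. Take $n=r^2W^2$, write a dot for $d/ds$, and put $w=\ln W$, $\ell=\ln r$. The Lagrangian is
\[
-b_3\dot w^2-2(b_2+2b_3)\dot w\dot\ell-(b_2+4b_3)\dot\ell^2-b_1C^2e^{2w},
\]
taken at zero energy, and $\dot N=Ce^{2w}$. With $\mu=b_1/[b_2(b_2+3b_3)]$, its equations are $\ddot w=-(b_2+4b_3)\mu C\dot N$ and $\ddot\ell=(b_2+2b_3)\mu C\dot N$. Hence
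\begin{equation}\label{pure}
\begin{gathered}
W^2=C_0+2C_1N-(b_2+4b_3)\mu N^2,\\
\frac{d\ln r}{dN}=\frac{C_2+(b_2+2b_3)\mu N}{W^2},\qquad d\rho=\frac{r^2dN}{C}.
\end{gathered}
\end{equation}
The energy condition is $b_1C_0=b_3C_1^2+2(b_2+2b_3)C_1C_2+(b_2+4b_3)C_2^2$. So $W$ and $r$ are elementary functions of $N$. This extends the pure-aether solution of \cite{H} to $b_3\neq0$.

\sub{Einstein-aether theory with $s_0^2=0$ or $\infty$}

Let $b_0\neq0$. Cases A--D are lettered as in \cite{H}, and $C$ is a constant.

{\it Case A, $b_3=0$.} If $W\not\equiv0$, then $r''=0$. Thus $r^2N'$ is constant, and $E=b_0$ gives $rW^2$ by a quadrature.

{\it Case B, $W\equiv0$ or $N\equiv0$.} For any couplings this is (\ref{two}) with $U=b_0$, provided the relevant discriminant is non-zero. Otherwise Case C, E or F applies.

{\it Case C, $b_2=0$.} The variable $r^2W$ is cyclic, and $(r^2W)'=Cr^2$. We get (\ref{two}) with $\Phi=N$ and $U=b_0+b_3C^2r^2$. The branch $C=0$ is the one found in \cite{H}.

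{\it Case D, $b_1=0$.} If $N\not\equiv0$, then $r''=0$. Thus $W=C_1r+C_2/r^2$, and $E=b_0$ gives $rN^2$ by a quadrature.

{\it Case E, $b_1=b_0$.} The $N$-part of $E$ is $b_0[(rN)']^2$, so $(rN)'=C$. We get (\ref{two}) with $\Phi=W$ and $U=b_0(1-C^2)$. If $W\equiv0$, then $r$ is arbitrary.

{\it Case F, $b_2=-3b_3$.} The $W$-part of $E$ is $-b_3r^4[(W/r)']^2$, so $r^4(W/r)'=C$. We get (\ref{two}) with $\Phi=N$ and $U=b_0+b_3C^2/r^4$.

In Cases C and F, $N\equiv0$ would force $U(r)=0$, and so constant $r$. All six factors of (\ref{speed}) have now been treated. This proves Theorem 1(a).

\head{General Case, $s_0^2\neq0,\infty$}

Divide the action by $b_0$, so that $b_0=1$. Allow complex values, and put
\[
Y=rN,\quad Z=\sqrt{b_2}\,rW,\quad h=\frac{r'}{r},\quad
P=\frac{Y'+\alpha hY}{1+\alpha},\quad \Pi=-\frac{Z'+\beta hZ}{\beta-1}.
\]
The last two equations of (\ref{eom}) become
\begin{equation}\label{lin}
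Y''=-\alpha(h'+h^2)Y,\qquad Z''=\big[2h^2-\beta(h'+h^2)\big]Z .
\end{equation}
With $\Sigma=\alpha Y^2-(\beta+2)Z^2$, whose zero is the spin-0 horizon, we have
\begin{equation}\label{EQ}
E=(1+\alpha)P^2-(\beta-1)\Pi^2-\Sigma h^2,\qquad Q=\alpha YP+\beta Z\Pi-\Sigma h .
\end{equation}
Equations (\ref{lin}) and $Q'=0$ define a rational vector field $X$ on $\CC^5$:
\begin{equation}\label{X}
\begin{aligned}
Y'&=(1+\alpha)P-\alpha hY, & P'&=\alpha hP-\alpha h^2Y,\\
Z'&=-(\beta-1)\Pi-\beta hZ, & \Pi'&=\beta h\Pi+(\beta+2)h^2Z,\\
\Sigma h'&=\Theta\equiv\theta_0+\theta_1h+\theta_2h^2 .
\end{aligned}
\end{equation}
The coefficients of $\Theta$ are
\begin{gather*}
\theta_0=\alpha(1+\alpha)P^2-\beta(\beta-1)\Pi^2,\qquad \theta_2=\alpha^2Y^2-\beta(\beta+2)Z^2,\\
\theta_1=-2\alpha(1+\alpha)YP-2(\beta+2)(\beta-1)Z\Pi .
\end{gather*}
Direct differentiation gives, with $D=YP+Z\Pi$,
\begin{equation}\label{ids}
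E'=Q'=0,\quad D'=E,\quad \Sigma'=-\Theta_h,\quad (\Sigma h)'=\theta_0-\theta_2h^2 .
\end{equation}
Physical solutions have $E=1$, and we choose the origin of $\rho$ so that $D=\rho$.

Factor $\Sigma=\Sigma_+\Sigma_-$ into two linear forms. On either hyperplane $\Sigma_\pm=0$, the quadratic form $\Theta$ in $(P,\Pi,h)$ has determinant
\begin{equation}\label{det}
2\alpha^2(1+\alpha)(\beta-1)Y^2\neq0 ,
\end{equation}
so $\Theta=0$ is a smooth conic there.

Two scalings permute the orbits of $X$. We assign weight $(1,0)$ to $Y,Z$, weight $(1,1)$ to $P,\Pi$, and weight $(0,1)$ to $h$. Then $E$ has weight $(2,2)$, and $Q,D$ have weight $(2,1)$. ``Homogeneous'' will mean homogeneous for both scalings. The {\it cone} of a solution is the Zariski closure of its orbit together with all rescalings of that orbit. The following two facts are proved in Appendices C and D.

\vskip 1em
\noindent{\bf Proposition 1.} {\it Apart from $\Sigma_\pm=0$, the only irreducible homogeneous hypersurfaces invariant under $\Sigma X$ are $E=0$ and $Q=0$.}

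\vskip 0.5em
\noindent{\bf Proposition 2.} {\it A solution whose cone is $\CC^5$ has no closed form.}
\vskip 1em

{\it Proof of Theorem 1(b).} Suppose first that $\Sigma\equiv0$ along a solution. Then $Z/Y$ is constant, which by (\ref{X}) is a linear relation among $P,\Pi,hY$. Also $\Theta=0$. By (\ref{det}), the ratios $P:\Pi:hY$ are constant. If $Q\ne0$ this makes $D/Q$ constant, contrary to $D=\rho$. So $Q=0$ for such a solution.

Let $Q=0$. The cases $Y\equiv0$ and $h\equiv0$ were solved above. Otherwise $Z/Y$, $P/(hY)$ and $\Pi/(hY)$ generate a field of transcendence degree at most two, which is closed under $d/d\ln r$. Take for $s$ a non-constant element of this field, or $s=r$ if there is none. The field is then reached by one step (i). The functions $r$ and $Y$ follow by quadratures, and $h$ follows from $E=1$. So the solution has a closed form.

Let $Q\ne0$, and let the solution have a closed form. By Propositions 1 and 2 its cone has dimension at most three. The functions of weight zero therefore generate a field of transcendence degree at most one along it. They include $D/Q$, $EY^2/Q^2$, $EZ^2/Q^2$ and $hQ/E$. Hence $Y^2,Z^2,h$ are algebraic in $\rho$. The converse is clear, since $r=\exp\int h\,d\rho$.

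Finally, after rescaling, solutions with $Q\neq0$ are orbits in the threefold $E=Q=1$. The invariant algebraic curves of a given degree form a constructible family. If there were infinitely many outside $\Sigma=0$, a one-parameter subfamily would sweep out an invariant surface. Its cone would contradict Proposition 1. So there are at most countably many. $\square$

\vskip 0.5em
Theorem 2 follows by examining the poles of the algebraic solutions (Appendix E).

\head{Discussion and Conclusion}

The static spherical problem is solvable in closed form on the six hyperplanes where a factor of (\ref{speed}) vanishes, and nowhere else. In particular, it is not solvable anywhere in the range $c_0=1$, $0<c_{14}<2$, $c_{13}<1$, $c_{123}>0$. This also shows what the Einstein term does: without it the equations always integrate by quadratures, while with it they generically do not even reduce to first order equations.

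An asymptotically flat solution \cite{EJ2,BJS} has $r'\to1$, $N=1-m/r+O(r^{-2})$ and $W=O(r^{-2})$, with the corresponding decay of derivatives. Then $Q=(b_0-b_1)m$. Under the hypothesis of Theorem 2, such a solution with $m\neq0$ has a closed form only if $W\equiv0$. This is the Eling--Jacobson solution. At a regular future Killing horizon with a regular aether, $W^2=N^2\neq0$. So for these couplings no asymptotically flat black hole of non-zero mass has a closed form, whether or not its spin-0 horizon is regular.

One question remains open. The hypothesis of Theorem 2 fails on a countable union of algebraic curves in the $(\alpha,\beta)$ plane, which includes the line $\alpha=\beta$. Theorem 1 holds on these curves too, but we have not excluded countably many further algebraic solutions there.

\newpage
\head{Appendix A}

Here we derive (\ref{E}). A spherical aether is orthogonal to hypersurfaces. Up to a divergence, (\ref{action}) then takes the form \cite{BJS}
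\[
L=b_0\,{}^{(3)}\!R+b_2(K_{ij}K^{ij}-K^2)-2b_3K^2+2b_1a^2 ,
\]
where $K_{ij}$ is the extrinsic curvature of the slices and $a$ is the norm of the acceleration.

For (\ref{metric}), the radial measure is $r^2d\rho$ and $a^2=N'^2$. Up to a common sign, the eigenvalues of $K_{ij}$ are $W'$, $Wr'/r$ and $Wr'/r$. Thus
\[
r^2K=\pm(r^2W)',\qquad r^2(K_{ij}K^{ij}-K^2)=-2r'(rW^2)' .
\]
The curvature term is
\[
r^2\,{}^{(3)}\!R=2-2N^2r'^2-4rN(Nr')'=2+2r'(rN^2)'-4(rr'N^2)' .
\]
Dropping the total derivative leaves $r^2L=2(E+b_0)$. The only other invariant degree of freedom is the coordinate change $t\to t+f(\rho)$, which does not enter the action.

\head{Appendix B}

Here we study the flow near $E=0$. That hypersurface contains no physical solutions, but any algebraic structure preserved by the flow leaves a trace on it.

The rational functions of weight zero form the field $\KK=\CC(\chi,J,\varpi)$, where $\chi=Z/Y$, $J=D/Q$ and $\varpi=Y\Pi/Q$. Put $\eps=EY^2/Q^2$, $p=\ln\eps$ and $\sigma=\alpha-(\beta+2)\chi^2$. By (\ref{EQ}),
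\begin{equation}\label{F}
\eps=F\equiv(1+\alpha)(J-\chi\varpi)^2-(\beta-1)\varpi^2-\frac{[\alpha J+(\beta-\alpha)\chi\varpi-1]^2}{\sigma}.
\end{equation}
Equations (\ref{X}) give $(\chi',J',p')=(Q/Y^2)(\tfrac12F_\varpi,\,\eps,\,F_J)$. With $\chi$ as the independent variable,
\begin{equation}\label{flow}
\frac{dJ}{d\chi}=\eps A,\qquad \frac{dp}{d\chi}=B,\qquad A=\frac{2}{F_\varpi},\quad B=\frac{2F_J}{F_\varpi}.
\end{equation}
From now on, subscripts on $\varpi$, $A$, $B$ denote derivatives in the coordinates $(\chi,J,p)$. Then $\eps A=2\varpi_p$ and $B=-2\varpi_J$. So (\ref{flow}) is Hamiltonian and preserves $dJ\wedge dp$. We write $\XX$ for the corresponding derivation of $\KK$.

Let $\KK_0$ be the function field of the surface $F=0$. Elements of $\KK$ expand in Laurent series in $\eps$ over $\KK_0$. Elements algebraic over $\KK$ expand in Puiseux series with coefficients algebraic over $\KK_0$. Both $A$ and $B$ are regular at $\eps=0$.

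On $\eps=0$ the variable $J$ is constant along orbits. The same substitution that gave (\ref{flow}) shows that there
\[
\frac{d\ln Y^2}{d\chi}=B,\qquad T\equiv\frac{d\ln r}{d\chi}=J\varpi_J-\varpi,\qquad T_J=-\tfrac12JB_J .
\]
Put $w=\sigma F_\varpi/2$. Solving the quadratic equation $F=0$ for $\varpi$ shows that the orbit lies on the curve
\begin{gather*}
\Gamma_J:\quad w^2=\sigma M,\qquad M=M_0+M_1\chi^2,\\
M_0=(\beta-1)(\alpha J^2+2\alpha J-1),\qquad M_1=(1+\alpha)\big[(2-\beta)J^2-2\beta J+1\big].
\end{gather*}
The ratio $M_0/M_1$ is not constant, since that would need both $\alpha=\beta$ and $\alpha=\beta-2$. So the $\Gamma_J$ form a family of elliptic curves with non-constant modulus.

For a conic $F(J,\varpi)=0$ one has $\varpi_{JJ}=8\Delta/F_\varpi^3$, where $\Delta$ is the determinant of the homogenized form. Reading $\Delta=(1+\alpha)(\beta-1)/\sigma$ from (\ref{F}), we get on $\eps=0$
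\begin{equation}\label{BJ}
B_J\,d\chi=-2(1+\alpha)(\beta-1)\,\frac{\sigma\,d\chi}{Mw}.
\end{equation}

\noindent{\bf Lemma 1.} {\it On $\eps=0$ the following hold.

(a) $B_J$ has no primitive in $\chi$ that is algebraic over $\KK_0$.

(b) The periods $\psi_i(J)=\oint_{\gamma_i}B_J\,d\chi$ over a basis $\gamma_1,\gamma_2$ of cycles of $\Gamma_J$ are linearly independent over $\CC$.

(c) If $g\neq0$ is algebraic over $\KK_0$ and $g_\chi/g+lB=\lambda T$ with constants $l,\lambda$, then $l=\lambda=0$.}

\vskip 0.5em
{\it Proof.} (a) The only poles of (\ref{BJ}) are double poles at the two points $M=0$. They have no residue, because the form is odd under $w\to-w$. An algebraic primitive would give a rational one by taking the trace, and we may take it odd in $w$. It has simple poles at $M=0$ and no others, so it is a multiple of $w/M$. But $d(w/M)$ is even under $\chi\to-\chi$, and (\ref{BJ}) is odd.

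(b) The complex cycles on which the period vanishes for all $J$ form a subspace invariant under monodromy in $J$. By (a), this subspace is proper. A family of elliptic curves with non-constant modulus has monodromy of finite index in $SL_2(\mathbb Z)$, and such a group acts irreducibly on $\CC^2$. So the subspace is zero.

(c) Taking the norm, we may assume $g\in\KK_0$. Integrate the equation along a fixed loop in the class $\gamma_1$. The integral of $d\ln g$ lies in $2\pi i\mathbb Z$, so it is locally constant in $J$. Differentiating in $J$ gives $(l+\lambda J/2)\psi_1=0$. $\square$

\vskip 0.5em
We will use (c) in the following form.

\vskip 0.5em
\noindent$(*)$ {\it Let $H$ be a homogeneous rational function with no zero or pole along $E=0$. If $H'=\lambda hH$ on $E=0$, then $\lambda=0$ and $H$ has weight $(2d,d)$ for some $d$.}
\vskip 0.5em

To see this, write $H=Y^{2l}Q^dg$ with $g\in\KK$ and $2l\in\mathbb Z$, and apply (c).

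\head{Appendix C}

Here we show that the flow has no hidden algebraic structure. We begin at the spin-0 horizon.

\vskip 0.5em
\noindent{\bf Lemma 2.} {\it Let $\Omega$ be a homogeneous polynomial, or a homogeneous polynomial 1-form with $\Omega(X)=0$, whose coefficients do not all vanish on either hyperplane $\Sigma_\pm=0$. Suppose that $\mathcal L_{\Sigma X}\Omega=\Lambda\Omega$ with $\Lambda$ a polynomial. Then there are integers $j_\pm$ and a constant $\lambda$ such that $\omega=\Sigma_+^{j_+}\Sigma_-^{j_-}\Omega$ satisfies $\mathcal L_X\omega=\lambda h\omega$. For a function $j_\pm\geq0$, and for a form $j_\pm\geq-1$.}

\vskip 0.5em
{\it Proof.} On $\Sigma_+=0$ we have $\Sigma X=\Theta\partial_h$. Restrict to a general line parallel to the $h$-axis, and let $\Omega$ vanish to order $o\geq0$ at a simple root of $\Theta$.

For a function, the leading term of the equation gives $\Lambda=o\,\Theta_h$ at the root. For a form, an eigenvalue of the Jacobian of $\Sigma X$ is added to the right side. Since $\Sigma'=-\Theta_h$, these eigenvalues are $0$ and $\pm\Theta_h$. So $\Lambda/\Theta_h$ takes integer values on the conic $\Theta=0$, and is therefore a constant $j_+$.

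The polynomial $\Lambda-j_+\Theta_h$ has weight $(2,1)$, so it is linear in $(P,\Pi,h)$. It vanishes on a smooth conic, hence on the whole hyperplane. The same holds on $\Sigma_-=0$. Thus $\Lambda+j_+\Sigma_+'\Sigma_-+j_-\Sigma_-'\Sigma_+$ is divisible by $\Sigma$. The quotient has weight $(0,1)$, so it equals $\lambda h$. $\square$

\sub{Proof of Proposition 1}

Let the irreducible polynomial $\Omega$ define an invariant homogeneous hypersurface other than $\Sigma_\pm=0$ and $E=0$. By Lemma 2 and $(*)$, $\Sigma_+^{j_+}\Sigma_-^{j_-}\Omega$ is a polynomial first integral of weight $(2d,d)$. Since $Q$ is irreducible, it suffices to show that every such first integral $I\neq0$ is a multiple of $Q^d$.

Write $X=X_0+(\Theta/\Sigma)\partial_h$, where $X_0=V_0+hV_1+h^2V_2$ and
\begin{gather*}
V_0=(1+\alpha)P\partial_Y-(\beta-1)\Pi\partial_Z,\qquad V_2=-\alpha Y\partial_P+(\beta+2)Z\partial_\Pi,\\
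V_1=\alpha(P\partial_P-Y\partial_Y)+\beta(\Pi\partial_\Pi-Z\partial_Z).
\end{gather*}
Let $I$ vanish to order $j$ on $\Sigma_+=0$, and put $H=I/(\Sigma\Theta)^j$. Since $(\Sigma\Theta)'=\Sigma X_0\Theta$,
\[
X_0H+\frac{\Theta}{\Sigma}H_h+jH\frac{X_0\Theta}{\Theta}=0 .
\]
Hence $H=f(Y,P,\Pi)+\Sigma f_1$, with $f\ne0$ and $f_1$ regular at a general point of the hyperplane. On the hyperplane $f\Theta^j$ is a polynomial in $P,\Pi,h$, and $\Theta$ is irreducible and involves $h$. So $f$ is a polynomial in $P,\Pi$. Restricting the last equation to the hyperplane and dividing by $\Theta^2$ gives
\begin{equation}\label{res}
\partial_h\Big(\frac{f_1}{\Theta}\Big)+\frac{X_0f}{\Theta^2}-\frac j2\,f\,X_0(\Theta^{-2})=0 .
\end{equation}

Take the residue in $h$ at a simple root of $\Theta$. With $\delta=\theta_1^2-4\theta_0\theta_2$, the residues of $(1,h,h^2)/\Theta^2$ are $\delta^{-3/2}(-2\theta_2,\theta_1,-2\theta_0)$. Define
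\[
V=-2\theta_2V_0+\theta_1V_1-2\theta_0V_2 .
\]
One checks that $V_1\theta_1=0$ and $V_0\theta_2+V_2\theta_0=0$, and that $V$ annihilates $\Sigma$ and $\alpha YP+\beta Z\Pi$. The residue of (\ref{res}) is then
\[
Vf+\tfrac{3j}{4}\,f\,V\delta/\delta=0 .
\]
So on the hyperplane $f^4\delta^{3j}/Q^{4d-2j}$ is annihilated by $V$. It has weight zero, so it is a function of $P/\Pi$. But
\[
V\ln(P/\Pi)=(\alpha-\beta)\theta_1+2\theta_0\big[\alpha Y/P+(\beta+2)Z/\Pi\big]
\]
is not zero, since it has a pole at $\Pi=0$. Therefore $f^4\delta^{3j}$ is a non-zero constant times $Q^{4d-2j}$.

If $j>0$, the quadratic form $\delta$ in $(P,\Pi)$ must be a multiple of $Q^2$. For $\alpha\ne\beta$ we have $\theta_2=\alpha(\alpha-\beta)Y^2\neq0$, and a square $\delta$ would make $\Theta$ reducible, contrary to (\ref{det}). For $\alpha=\beta$ we have $\delta=\theta_1^2$, and $\theta_1$ is not proportional to $Q=\alpha(YP+Z\Pi)$, because $\alpha(1+\alpha)\neq(\alpha+2)(\alpha-1)$.

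Hence $j=0$ and $f=cQ^d$. The first integral $I-cQ^d$ vanishes on the hyperplane, so by the same argument it is zero. $\square$

\vskip 0.5em
In particular, $\XX$ has no non-constant first integral in $\KK$, because the level sets of one would give infinitely many invariant hypersurfaces.

\sub{Curves carried by the flow}

The flow (\ref{flow}) acts on curves $p(J)$, and so on their derivatives $u_k=d^kp/dJ^k$. With $\mathcal D=\partial_J+u_1\partial_p+u_2\partial_{u_1}+\dots$, this action is
\begin{equation}\label{prol}
\XX u_1=\mathcal DB-u_1\mathcal D(\eps A),\qquad \XX u_{k+1}=\mathcal D(\XX u_k)-u_{k+1}\mathcal D(\eps A).
\end{equation}
In particular,
\begin{equation}\label{prol2}
\XX u_1=B_J+O(\eps),\qquad \XX u_2=B_{JJ}+O(\eps)+O(\eps)\,u_2 ,
\end{equation}
where the $O(\eps)$ terms are polynomials in $u_1$.

\vskip 0.5em
\noindent{\bf Lemma 3.} {\it There is no invariant direction field. That is, the Riccati equation for $u_1$ has no solution algebraic over $\KK$, and $u_1=\infty$ is not a solution.}

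\vskip 0.5em
{\it Proof.} Suppose there is one, and expand it in $\eps$. If $u_1$ had order $\geq0$, its $\eps^0$ coefficient would be a primitive of $B_J$, contrary to Lemma 1(a). So $z=1/u_1$ is zero or has positive order. It satisfies
\[
\XX z=(\eps A)_p+(\eps A_J-B_p)z-B_Jz^2 .
\]
The difference of two such solutions has a leading term $\eps^lg$ with $l>0$ and $g_\chi+lBg=0$. This contradicts Lemma 1(c). So $z$ is unique, and hence equals its conjugates over $\KK$. Thus $z\in\KK$ and $z=O(\eps)$.

The form $\vartheta=dJ-\eps A\,d\chi-z(dp-B\,d\chi)$ is regular and non-zero along $\eps=0$. It satisfies $\vartheta(\XX)=0$ and $\mathcal L_\XX\vartheta=O(\eps)\vartheta$. Pull it back to $\CC^5$ and rescale it to have coprime polynomial coefficients. Lemma 2 then gives $\omega=H\vartheta$ with $\mathcal L_X\omega=\lambda h\omega$, where $H$ has no zero or pole along $E=0$. By $(*)$, $\lambda=0$ and $H$ has weight $(2d,d)$. So $\hat\omega=\omega/Q^d$ is an invariant form of weight zero.

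It follows that $d\hat\omega$ is a multiple of the invariant form $(dJ-\eps A\,d\chi)\wedge(dp-B\,d\chi)$. The factor is a first integral, hence a constant. The invariant 2-form has a pole at $\eps=0$ and $d\hat\omega$ has none, so $d\hat\omega=0$.

On $\CC^5$ the closed form $\hat\omega$ has poles only on $Q=0$ and $\Sigma_\pm=0$, and the latter are at most simple. Therefore
\[
\hat\omega=k_+\,d\ln\Sigma_++k_-\,d\ln\Sigma_-+k\,d\ln Q+dI ,
\]
with constants $k_\pm,k$, and with $I\in\KK$ having poles only on $Q=0$. Restricting $\Sigma\hat\omega(X)=0$ to $\Sigma_\pm=0$ gives $k_\pm\Theta_h=\Theta I_h$. There $I$ is a polynomial in $h$, so $k_\pm=0$. Since $\hat\omega$ annihilates the scaling fields, $k=0$ too. Then $I$ is a first integral, so $\hat\omega=0$. This is a contradiction. $\square$

\vskip 0.5em
\noindent{\bf Lemma 4.} {\it No equation $u_2=S(u_1)$ with $S\in\KK[u_1]$ is invariant.}

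\vskip 0.5em
{\it Proof.} Expand $S=\sum_l\eps^lS_l$ and use (\ref{prol2}). If the lowest index $l$ is negative, then $(\partial_\chi+lB+B_J\partial_{u_1})S_l=0$ on $\eps=0$. The leading coefficient of $S_l$ in $u_1$ then contradicts Lemma 1(c).

So $S$ is regular at $\eps=0$, and $(\partial_\chi+B_J\partial_{u_1})S_0=B_{JJ}$. Integrate this along the loops $\gamma_1,\gamma_2$ from a common base point. At that point, for all $u$,
\[
S_0(u+\psi_i)-S_0(u)=d\psi_i/dJ,\qquad i=1,2 .
\]
Since $\psi_i\neq0$, the polynomial $S_0$ has degree at most one. If $a(J)$ is its slope, then $d\psi_i/dJ=a\psi_i$ for both $i$. So $\psi_1/\psi_2$ is constant, contrary to Lemma 1(b). $\square$

\head{Appendix D}

Here we prove Proposition 2.

Let $\mathcal A_k$ be the group of $k$-jets of area-preserving maps of $(\CC^2,0)$. Its Lie algebra is $\mathrm{Sym}^2\oplus\dots\oplus\mathrm{Sym}^{k+1}$, the Hamiltonians of these degrees with the Poisson bracket. Let $\mathcal J_k$ be the variety of $k$-jets of smooth curves through the origin. The $u_j$ are coordinates on an open part of it, and $\mathcal A_k$ acts on it transitively.

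Expanding (\ref{flow}) to order $k$ about the generic point gives a linear differential equation over $\KK$, with matrix in the Lie algebra of $\mathcal A_k$. The flow it induces on $\mathcal J_k$ is (\ref{prol}). The constants of $\KK$ are $\CC$, so Picard--Vessiot theory applies \cite[Ch.~1]{PS}. It provides Galois groups $\mathcal G_k\subset\mathcal A_k$, with $\mathcal G_{k+1}$ projecting onto $\mathcal G_k$.

We use one standard consequence. The subvarieties of $\mathcal J_k$ defined over $\KK$ and invariant under the flow correspond to the $\mathcal G_k$-stable subvarieties over $\CC$. Indeed, a fundamental solution turns invariant subvarieties into constant ones, and being defined over $\KK$ becomes stability under $\mathcal G_k$.

\vskip 0.5em
\noindent{\bf Lemma 5.} {\it If elements $u_1,u_2,\dots$ of a differential extension of $\KK$ satisfy (\ref{prol}), they are algebraically independent over $\KK$.}

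\vskip 0.5em
{\it Proof.} A proper algebraic subgroup of $SL_2$ has a finite orbit on $\mathcal J_1=\mathbb P^1$. By Lemma 3, $\mathcal G_1=SL_2$.

The kernel of $\mathcal G_2\to\mathcal G_1$ is a submodule of the irreducible module $\mathrm{Sym}^3$. If it were zero, $\mathcal G_2$ would be a Levi subgroup of $\mathcal A_2$, and so conjugate to the linear subgroup. That subgroup preserves the jets of straight lines, which form a section of $\mathcal J_2\to\mathcal J_1$. We would get an invariant equation $u_2=S(u_1)$, contrary to Lemma 4. So $\mathcal G_2=\mathcal A_2$.

The brackets $\{\mathrm{Sym}^3,\mathrm{Sym}^j\}$ span $\mathrm{Sym}^{j+1}$, so $\mathcal G_k=\mathcal A_k$ for all $k$. By transitivity, $\mathcal J_k$ has no proper non-empty invariant subvariety over $\KK$. The relations among $u_1,\dots,u_k$ define an invariant subvariety, so there are none. $\square$

\vskip 0.5em
Now suppose that a solution with cone $\CC^5$ has a closed form. Evaluation on the solution embeds $\KK$ in $L_m$, and $\partial=d/ds$ restricts to $(\partial\chi)\XX$. Let $\mathcal V_i$ be a variety with function field $L_i$, and put $\mathcal V=\mathcal V_m$. Then $\partial$ is a rational vector field on $\mathcal V$. The embedding gives a dominant rational map $\phi$ from $\mathcal V$ to the threefold with function field $\KK$.

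Let $\mathcal F_i$ be the foliation of $\mathcal V$ spanned by $\partial$ and the tangents to the fibres of $\mathcal V\to\mathcal V_i$. The generic rank of $d\phi$ is $3$ on $\mathcal F_0$ and $1$ on $\mathcal F_m$. We claim that, possibly after enlarging $\mathcal V$, some algebraic foliation containing $\partial$ has rank exactly $2$.

A step (i) lowers the rank by at most one. So suppose that the rank falls from $3$ to $1$ at a step (ii), with group $\mathbf H$ and $(\partial g)g^{-1}=a$. Pass to $\mathcal V\times\mathbf H$, and extend $\partial$ by $(\partial\tilde g)\tilde g^{-1}=a$. Then $c=\tilde g^{-1}g$ satisfies $\partial c=0$. The foliation spanned by $\partial$ and the fibres over $\mathcal V_i\times\mathbf H$ still has rank $3$. Intersect it with the level sets of local coordinates of $c$, one at a time. Each intersection contains $\partial$ and lowers the rank by at most one. The last one projects into $\mathcal F_{i+1}$, since fixing $\tilde g$ and $c$ fixes $g$. So rank $2$ occurs on the way, which proves the claim.

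Let $\mathcal F$ be such a foliation and $L$ the function field of the variety that carries it. The map $\phi$ sends general local leaves of $\mathcal F$ onto invariant surface germs. By Lemma 3 these are graphs $p=p(\chi,J)$. Choose a rational vector field $\zeta$ tangent to $\mathcal F$ with $\zeta\chi=0$ and $\zeta J=1$. Then
\[
u_k=\zeta^{k-1}(\zeta\eps/\eps)\in L
\]
is the derivative $\partial^kp/\partial J^k$ of the graph. Because the graph is invariant, the $u_k$ satisfy (\ref{prol}) for the derivation $(\partial\chi)^{-1}\partial$. By Lemma 5, $L$ has infinite transcendence degree. But $L$ is finitely generated. This contradiction proves Proposition 2. $\square$

\head{Appendix E}

Here we prove Theorem 2. The four listed families have a closed form, as shown in the main text. By Theorem 1(b), it remains to consider a solution with $Q\neq0$ in which $Y,Z,h$ are non-zero algebraic functions of $\rho$. We show that then one of the $\kappa_i$ is a rational square.

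Near a place of the Riemann surface put $x=\rho-\rho_0$, or $x=\rho$ if the place is at infinity. Then $Y\sim x^y$ and $Z\sim x^z$, up to constant factors, with $y,z$ rational. Equations (\ref{lin}) give $h=O(1/x)$. Writing $xh\to q$, they also give
\begin{equation}\label{exp}
y(y-1)=-\alpha q(q-1),\qquad z(z-1)=2q^2-\beta q(q-1).
\end{equation}
From the definitions of $D$ and $Q$,
\begin{equation}\label{lead}
\begin{aligned}
x\rho&=Y^2\Big[\frac{y+\alpha q}{1+\alpha}+o(1)\Big]-Z^2\Big[\frac{z+\beta q}{\beta-1}+o(1)\Big],\\
xQ&=Y^2\Big[\frac{\alpha(y-q)}{1+\alpha}+o(1)\Big]-Z^2\Big[\frac{\beta z+(2-\beta)q}{\beta-1}+o(1)\Big].
\end{aligned}
\end{equation}
By (\ref{ab}), the two leading coefficients of $Y^2$ vanish together only if $y=0$. Those of $Z^2$ vanish together only if $z=0$.

A non-zero algebraic function cannot be finite at all finite places and vanish at all infinite ones. So there is a finite place with $z<0$, or an infinite place with $z\geq0$. In the second case (\ref{lead}) requires $\max(y,z)\geq1$. There are four possibilities.

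{\it 1. A finite place with $z<0$, or an infinite place with $\max(y,z)>1$.} The dominant terms on the right of (\ref{lead}) must cancel, so $y=z$. Then (\ref{exp}) gives $q\neq0$ and $q=(\alpha-\beta)/(\alpha-\beta+2)$. Hence $\kappa_1=(2y-1)^2$.

{\it 2. An infinite place with $y=1>z\geq0$.} The second line of (\ref{lead}) gives $q=1$. Then $z(z-1)=2$, which is impossible.

{\it 3. An infinite place with $z=1>y$.} The second line of (\ref{lead}) gives $q=\beta/(\beta-2)$. Hence $\kappa_2=(2y-1)^2$.

{\it 4. An infinite place with $y=z=1$.} Now (\ref{exp}) gives $q=0$, so $h\sim\rho^{-1-\nu}$ with $\nu>0$ rational. Both $P$ and $\Pi$ tend to non-zero limits. Since $\Sigma h=o(\rho)$, the last identity in (\ref{ids}) gives $\theta_0\to0$. So $\alpha(1+\alpha)P^2$ and $\beta(\beta-1)\Pi^2$ have a common limit $k\neq0$; in particular $\beta\ne0$. Differentiating that identity with (\ref{X}) gives
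\[
(\Sigma h)''=2k(\alpha-\beta)h+o(h),\qquad\text{while}\qquad \Sigma/\rho^2\to k(\alpha-\beta+2/\beta).
\]
Comparing leading terms,
\[
\nu(\nu-1)\big[\beta(\alpha-\beta)+2\big]=2\beta(\alpha-\beta).
\]
The bracket cannot vanish, since the right side would then equal $-4$. Hence $\kappa_3=(2\nu-1)^2$.

In every possible case one of the $\kappa_i$ is the square of a rational number. $\square$

\end{document}
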